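\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Quantum limit for the in situ measurement of the dynamic structure factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how accurately the dynamic structure factor of a quantum gas in its ground state can be measured by a probe that applies a fluence $\Phi$ and leaves at most $N$ excitations. At fixed Lorentzian resolution the optimal worst-case error scales as $(1+N)^{-(1-h)/2}\Phi^{-h}$, where $\pi h$ is the angle of the complex probing frequency seen from the excitation threshold. Single photons in two cavity modes reach this error, and no quantum probe improves on it by more than a constant factor. The method beats shot noise by a power of the fluence. It also works without any excitation in gapless gases, which we prove to be impossible for the earlier two-mode homodyne scheme.
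\end{abstract}

\maketitle

\section{Introduction}

The dynamic structure factor tells which excitations a quantum gas supports, and the usual way to measure it is to create them. For a fragile many-body state one would like to know how much of this damage can be avoided, and at what price. Here, we answer this question up to constant factors for a gas in its ground state.

In Bragg spectroscopy \cite{StamperKurn,Pino} and in cavity-enhanced light scattering \cite{Landig}, the signal consists of scattering events, and $N$ events give an error of order $N^{-1/2}$. For an absorber without memory, no quantum strategy improves this scaling \cite{Massar}. Weimer and B\"uchler \cite{WB} proposed to avoid the excitations by recording the off-resonant dispersion with two driven cavity modes and applying the Kramers-Kronig relation. Their calculation concerns mean fields, and gives neither the error of the reconstruction nor the heating by the fluctuations of the light. Extrapolation from noisy data is known to lose accuracy according to a power law \cite{Grabovsky,Trefethen}. For the error integrated over all frequencies, Gianani \emph{et al.}\ \cite{Gianani} found that the Kramers-Kronig relation maps the quantum limits for loss and phase onto each other, with shot noise scaling for both. Ground state observables can be read from a single copy by protective measurements \cite{Aharonov}, and catalytic tomography does so at the Heisenberg limit \cite{Chen,Wada}. These methods assume a spectral gap, and the latter also needs controlled forward and backward evolution under the many-body Hamiltonian.

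In this article, we find the optimal trade-off between accuracy, probe strength and damage for a gas that evolves freely and is accessed only through its density. The main idea is to measure the dispersion below the excitation threshold at the Heisenberg limit, and to combine it with a limited number of resonant measurements. A quantum probe can be tuned to negative energy transfer, where a ground state cannot absorb, so the idea applies to gapless gases as well. We prove optimality among all adaptive probes by continuing the probe dynamics analytically in the response function of the gas.

We set $\hbar=1$, fix the momentum transfer $\mathbf q$, and write $\rho=\rho_{\mathbf q}$ for the density operator. The gas has a Hamiltonian $H\geq0$ with a nondegenerate ground state, $H\ket0=0$. Its structure factor is $S(\omega)=\bra0\rho^\dagger\delta(\omega-H)\rho\ket0$. With $C(t)=\int\D\omega\,S(\omega)\E^{-\I\omega t}$ we define, for $\im w>0$,
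\begin{equation}
\Gamma(w)=\int_0^\infty\!\D t\,\E^{\I wt}C(t)=\I\bra0\rho^\dagger(w-H)^{-1}\rho\ket0 .
\label{Gamma}
\end{equation}
The usual response function is $\chi(w)=-\I\Gamma(w)+\I\Gamma(-w^*)^*$. The quantity to be measured is the structure factor at frequency $\omega_0$ and resolution $\gamma>0$,
\begin{equation}
S_\gamma(\omega_0)=\int\D\omega\,P_z(\omega)S(\omega)=\frac1\pi\re\Gamma(z),
\end{equation}
where $z=\omega_0+\I\gamma$ and $P_w(\omega)=\im w/(\pi|\omega-w|^2)$ is the normalized Lorentzian. The prior knowledge consists of a threshold $\Delta\geq0$ and a bound $M$,
\begin{equation}
S(\omega)=0\ \text{ for }\omega<\Delta,\qquad \sup_{\im w>0}|\Gamma(w)|\leq M .
\label{class}
\end{equation}
The first condition always holds with $\Delta=0$. The second implies a continuous spectrum with $\pi S\leq M$, as is appropriate in the thermodynamic limit.

\section{Hamiltonian description}

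We write $\rho=(R_1-\I R_2)/\sqrt2$ with Hermitian $R_j$. In the interaction picture, a general probe couples to the gas during a finite time $T$ through
\begin{equation}
H_I(t)=\sum_jF_j(t)R_j(t).
\label{HI}
\end{equation}
The bounded Hermitian operators $F_j(t)$ act on the probe, which starts in a state $\ket{\rm in}$. They are otherwise arbitrary, so ancillas, control pulses, intermediate measurements and feedback are included. Additional samples are described by further values of $j=1,\dots,J$. At the end only the probe is measured. Its fluence is
\begin{equation}
\Phi=\int_0^T\D t\,\Big\|\sum_jF_j(t)^2\Big\| .
\end{equation}
The duration $T$ is not restricted. Our protocol uses the two-mode coupling of Ref.~\cite{WB},
\begin{equation}
H_I=g\left(\rho\,a_{\mathbf p}^\dagger a_{\mathbf k}+\rho^\dagger a_{\mathbf k}^\dagger a_{\mathbf p}\right),
\label{cavity}
\end{equation}
with at most one photon. It uses a fluence $g^2$ per unit time.

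We consider two kinds of gases. In an \emph{interacting} gas $H$ is arbitrary and $\rho$ is bounded, as for lattice fermions probed in a finite mode volume. There we count one excitation for each scattered photon, and the sample is prepared anew after such an event. In a \emph{harmonic} gas linear response is exact \cite{Feynman}:
\begin{equation}
R_j(t)=\int\D\omega\sqrt{S(\omega)}\left[b_j(\omega)\E^{-\I\omega t}+b_j^\dagger(\omega)\E^{\I\omega t}\right],
\label{harmonic}
\end{equation}
with integrable $S$ and independent Bose fields $b_j$ in their vacuum. There we count the quasi-particles present at the end, and our protocol needs only one sample.

For an integer $N\geq0$, we define
\begin{equation}
\mathcal E(h)=\frac{M}{(1+N)^{(1-h)/2}(M\Phi)^{h}},\quad h=\frac{\arg(z-\Delta)}{\pi}.
\label{main}
\end{equation}
For $\omega_0\geq\Delta$ one has $0<h\leq1/2$. We will establish three statements.

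(i) \emph{Let $1+N\leq M\Phi$ and $0<p<1$. There is a protocol based on Eq.~(\ref{cavity}), with fluence at most $\Phi$, that has the following property. For each gas obeying Eq.~(\ref{class}), if $g$ is small enough and the pauses between photons are long enough, then with probability at least $1-p$ it leaves at most $N$ excitations and returns $\Gamma(z)$ with error at most $K_p\,\mathcal E(h)$.} Here and below, $K_p$ denotes constants that depend only on $p$.

(ii) \emph{Let $\omega_0\geq\Delta$ and $1+N\leq(M\Phi)^2$. There are two harmonic gases obeying Eq.~(\ref{class}) with the following property. Suppose that for both of them a probe of fluence at most $\Phi$ leaves at most $N$ excitations and returns $S_\gamma(\omega_0)$ within $\epsilon$, each with probability at least $0.9$. Then $\epsilon\geq c\,\mathcal E(h)$, with a universal constant $c>0$.}

(iii) \emph{Suppose that the $F_j(t)$ commute with each other at all times. They may be unbounded, with $\sum_j\int\D t\,\langle F_j^2\rangle\leq\Phi$. Then (ii) holds for the measurement of $\chi(z)$, with the bound $\epsilon\geq c'\mathcal E(h_c)$. The constant $c'>0$ depends only on $z$ and $\Delta$, and}
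\begin{equation}
h_c=h-\frac{\arg(z+\Delta)}{\pi}<h .
\end{equation}

In (i), only the required smallness of $g$ and the length of the pauses depend on the gas. Common values exist for any two gases, so (i) and (ii) match. Statement (iii) covers the scheme of Ref.~\cite{WB}. In its linearized Hamiltonian the gas couples to a classical drive and to two quadratures, called $X_A$ and $P_B$ there, which commute at all times.

\section{Weak coupling protocol}

\subsection{Single photon solution}

We take mode $\mathbf k$ to be lossless and give mode $\mathbf p$ an amplitude decay rate $\kappa>0$. The difference $\omega=\omega_{\mathbf k}-\omega_{\mathbf p}$ can have either sign. One photon is stored in mode $\mathbf k$. Until it escapes, the evolution is generated by
\begin{equation}
H_{\rm eff}=\begin{pmatrix}H&g\rho^\dagger\\ g\rho&H-w\end{pmatrix},\qquad w=\omega+\I\kappa,
\end{equation}
where the two components refer to the modes $\mathbf k$ and $\mathbf p$.

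We construct an approximate eigenvector with a low-energy cutoff, as in the adiabatic theorem without a gap \cite{Avron}. Let $\Pi_\mu$ project on the energies below $\mu>0$, and set
\begin{align}
\ket v&=(w-H)^{-1}\rho\ket0,\\
\ket e&=\rho^\dagger\ket v+\I\Gamma(w)\ket0,\\
\ket y&=-H^{-1}(1-\Pi_\mu)\ket e .
\end{align}
For a harmonic gas these vectors contain at most two quasi-particles, so $\rho$ can be applied to them. Equation~(\ref{Gamma}) gives $\langle0|e\rangle=0$. Since the ground state is nondegenerate, $\Pi_\mu\ket e\to0$ for $\mu\to0$. With $\xi=(\ket0+g^2\ket y,\,g\ket v)$ and $E=-\I g^2\Gamma(w)$, we find
\begin{equation}
(H_{\rm eff}-E)\xi=\begin{pmatrix}g^2\Pi_\mu\ket e-g^2E\ket y\\ g^3\rho\ket y-gE\ket v\end{pmatrix}.
\label{residual}
\end{equation}

The evolution including the escaped photon is an isometry, and $|\E^{-\I Et}|\leq1$. By Duhamel's formula, replacing the solution by $\E^{-\I Et}\xi$ up to the time $t=\tau/g^2$ therefore changes the full state by at most $\tau\|\Pi_\mu\ket e\|+O(g)$ in norm. We let first $g\to0$ and then $\mu\to0$. The component in which the photon survives becomes
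\begin{equation}
\E^{-\tau\Gamma(w)}\ket0\otimes a^\dagger_{\mathbf k}\ket{\rm vac},
\label{survive}
\end{equation}
so the gas is returned to its ground state. In the component where the photon has escaped, the gas is in a freely evolved copy of $\ket v$. For a harmonic gas this is a single quasi-particle.

Next, we take finitely many detunings $\omega_n$ with weights $d_n\geq0$, $\sum_nd_n\leq1$, and define
\begin{equation}
Y=\sum_nd_n\Gamma(\omega_n+\I\kappa),\qquad |Y|\leq M .
\label{Y}
\end{equation}
In a \emph{shot} of fluence $\tau$, a photon is split equally between mode $\mathbf k$ and a reference arm. The detunings are applied in turn with fluences $\tau d_n$, and the arms are recombined. We assign $\pm1$ to the two output ports and $0$ to a lost photon. By Eq.~(\ref{survive}), the mean outcome is $\re\E^{-\tau Y}$ or $\im\E^{-\tau Y}$, depending on the phase of the reference arm. The photon is lost with probability
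\begin{equation}
\tfrac12\left(1-\E^{-2\tau\re Y}\right)\leq\tau\re Y .
\label{loss}
\end{equation}

In a harmonic gas, a quasi-particle left by a lost photon does not affect later shots if one waits. Let $b^\dagger(f)$ create it. By the Riemann-Lebesgue lemma, the number $[R_j(t),b^\dagger(f)]$ tends to zero as $t\to\infty$. Duhamel's formula then shows that the commutator of $b^\dagger(f)$ with the propagator of a later shot vanishes in norm as the pause grows. For the same reason, the mode $f$ becomes orthogonal to the modes excited later. Old quasi-particles thus factor out. For both kinds of gases, any fixed finite sequence of shots has independent outcomes in the limit, and leaves one excitation per lost photon.

\subsection{Reconstruction formula}

We combine the data with a Carleman weight \cite{Aizenberg},
\begin{equation}
W(w)=(w-\Delta)^{-\I\ln\Lambda/\pi},\qquad \Lambda=\frac{M\Phi}{\sqrt{1+N}}\geq1 .
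\end{equation}
It is analytic in the upper half plane with $|W(w)|=\Lambda^{\arg(w-\Delta)/\pi}$. On the real axis its modulus is $1$ above the threshold and $\Lambda$ below it. For $\kappa<\gamma/2$ and $z'=z-\I\kappa$, the Poisson formula for the bounded analytic function $W(w)\Gamma(w+\I\kappa)$ reads
\begin{equation}
W(z')\Gamma(z)=\int\D\omega\,P_{z'}(\omega)W(\omega)\Gamma(\omega+\I\kappa).
\label{poisson}
\end{equation}

Below the threshold, the only absorption comes from the wing of the cavity line. From $\pi S\leq M$ we have
\begin{equation}
\re\Gamma(\omega+\I\kappa)\leq M\ell(\omega),\quad \ell(\omega)=\int_\Delta^\infty\!\D\nu\,P_{\omega+\I\kappa}(\nu).
\end{equation}
The function $\ell$ is increasing, and for $\omega<\Delta$ it is at most $\min\{1/2,\kappa/[\pi(\Delta-\omega)]\}$. Hence
\begin{equation}
\lambda=\int_{-\infty}^\Delta\D\omega\,P_{z'}(\omega)\ell(\omega)=O\!\left(\frac\kappa\gamma\ln\frac\gamma\kappa\right).
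\label{lambda}
\end{equation}
We fix $\kappa$ so small that $M\Phi\lambda\leq p/10$ and $|W(z')|\geq\Lambda^h/2$.

We now divide a large interval into short cells $I_n$, none of which has $\Delta$ in its interior. Let $\omega_n$ be the left end of $I_n$ and $c_n=\int_{I_n}\D\omega\,P_{z'}W$. Cauchy's estimate gives $|\Gamma'(\omega+\I\kappa)|\leq M/\kappa$. The cells can therefore be chosen, independently of the gas, such that $\sum_nc_n\Gamma(\omega_n+\I\kappa)$ differs from Eq.~(\ref{poisson}) by at most $M/\sqrt{1+N}$. Splitting the real and imaginary parts of $c_n$ according to their signs, we obtain
\begin{equation}
\Big|W(z')\Gamma(z)-\sum_{m=0}^3\I^m\left(Y_m^{\rm on}+\Lambda Y_m^{\rm off}\right)\Big|\leq\frac{M}{\sqrt{1+N}} .
\label{split}
\end{equation}
All eight quantities have the form (\ref{Y}). The $Y^{\rm on}_m$ contain the cells above the threshold and the $Y^{\rm off}_m$ those below it. As $\ell$ is increasing, $0\leq\re Y_m^{\rm off}\leq M\lambda$.

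\subsection{Effects of shot noise}

For the resonant terms we use $\tau=1/(2M)$, with $\lfloor N/8\rfloor$ shots for each of the two quadratures of each $\E^{-\tau Y_m^{\rm on}}$. These shots leave at most $N$ excitations and use a fluence of at most $N/(2M)\leq\Phi/2$. The logarithm is Lipschitz on the set $\{\E^{-y}:|y|\leq1/2\}$, onto which we project the sample mean. By Chebyshev's inequality, all $Y_m^{\rm on}$ are then found within $K_pM/\sqrt{1+N}$, except with probability $p/4$. For $N<8$ the estimate $0$ already has this accuracy.

Each off-resonant term $Y=Y_m^{\rm off}$ receives a fluence $\Phi/8$. By Eq.~(\ref{loss}), the probability of losing any photon in these shots is at most $M\Phi\lambda/2\leq p/20$. We estimate $\re Y$ by $0$, with an error below $1/\Phi$. Every shot has $|\E^{-\tau Y}|\geq0.9$, and we obtain $\im Y$ by the phase estimation method of Ref.~\cite{Higgins}.

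To this end, we use the fluences $\tau_l=2^l/M$ for $l=0,\dots,L$, with $n_*(L-l+1)$ shots per quadrature. By Hoeffding's inequality, there is an $n_*$ depending only on $p$ such that all phases $\tau_l\im Y$ are found within $\pi/4$ modulo $2\pi$, except with probability $p/20$. The first phase is unambiguous because $|\tau_0Y|\leq1$. Each phase fixes the branch of the next because $2(\pi/4)+\pi/4<\pi$. The final error in $\im Y$ is thus at most $\pi/(4\tau_L)$, while the fluence used is at most $8n_*\tau_L$. The largest $L$ with $8n_*\tau_L\leq\Phi/8$ gives an error of at most $K_p/\Phi$. If there is no such $L$, then $M<64n_*/\Phi$ and the estimate $0$ suffices.

The failure probabilities add up to at most $p/2$, which leaves room for the corrections from finite $g$ and finite pauses. Inserting the estimates into Eq.~(\ref{split}), we recover $\Gamma(z)$ with an error of at most
\begin{equation}
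K_p\Lambda^{-h}\left(\frac{M}{\sqrt{1+N}}+\frac\Lambda\Phi\right)=2K_p\,\mathcal E(h).
\end{equation}
This proves (i).

\section{Limits for arbitrary probes}

\subsection{Fidelity bound}

We compare final states of the probe by the fidelity $\mathcal F(\sigma,\sigma')={\rm Tr}|\sqrt\sigma\sqrt{\sigma'}|$. If a measurement identifies each of the two states with probability at least $0.9$, then
\begin{equation}
\mathcal F\leq2\sqrt{0.9\times0.1}=0.6 .
\label{test}
\end{equation}
By Uhlmann's theorem \cite{Uhlmann}, $\mathcal F$ is the maximum of $|\bra\Psi Q\ket{\Psi'}|$, where $\Psi,\Psi'$ are the joint states of probe and gas, and $Q$ runs over the contractions acting on the gas. Choosing a suitable purification is a standard route to metrological bounds \cite{Escher,Tsang}. Here we use causality to make a choice that is holomorphic in the unknown parameter.

Consider the model (\ref{harmonic}) with a bounded, integrable spectrum $S$ that is positive almost everywhere on the real axis. We admit negative frequencies as a mathematical device. By Wick's theorem, the final state is
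\begin{equation}
\Psi=\bigoplus_{n\geq0}\big(\sqrt S\big)^{\otimes n}\hat\psi_n .
\label{wick}
\end{equation}
The index $n$ counts the quasi-particles, and $\sqrt S$ acts by multiplication in frequency. The hat denotes the transform $\int\D t\,\E^{\I\omega t}$ in each time argument of
\begin{align}
\psi_n&=\frac{(-\I)^n}{\sqrt{n!}}\,\mathcal T\left[F_{j_1}(t_1)\cdots F_{j_n}(t_n)\,\E^{-X}\right]\ket{\rm in},\\
X&=\sum_j\int_{t>t'}\D t\,\D t'\,C(t-t')F_j(t)F_j(t').
\end{align}
The time ordering $\mathcal T$ is applied term by term. The series is dominated by
\begin{equation}
\|\psi_n\|\leq\frac{(J\Phi)^{n/2}}{\sqrt{n!}}\exp\left(JT\Phi\sup|C|\right).
\label{dyson}
\end{equation}
Note that $\psi_n$ depends on $C(t)$ only for $t>0$.

Let $G$ be bounded and analytic in the upper half plane, with $G=O(|w|^{-2})$ at infinity. Assume that for some function $0<s(\omega)<1$
\begin{equation}
|G(\omega)|\leq2\pi S(\omega)\sqrt{s(\omega)[1-s(\omega)]} .
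\label{condition}
\end{equation}
For complex $|\zeta|<1$, the spectrum $S_\zeta=S+\re(\zeta G)/\pi$ lies between $0$ and $2S$. The kernel $\check G(t)=\int\D\omega\,G(\omega)\E^{-\I\omega t}/2\pi$ vanishes for $t<0$. Hence the correlation function of $S_\zeta$ is
\begin{equation}
C_\zeta(t)=C(t)+\zeta\check G(t)\qquad(t>0).
\end{equation}
It follows that $\Gamma_\zeta=\Gamma+\zeta G$, and that the amplitudes $\psi_n(\zeta)$ are holomorphic in $\zeta$.

The factor $\sqrt{S_\zeta}$ in Eq.~(\ref{wick}) is not holomorphic, so we replace it by
\begin{equation}
B_\zeta=\sqrt{sS}+\frac{\zeta G}{2\pi\sqrt{sS}} .
\end{equation}
Condition (\ref{condition}) gives
\begin{equation}
|B_\zeta|^2=sS+\frac{\re(\zeta G)}{\pi}+\frac{|\zeta G|^2}{4\pi^2sS}\leq S_\zeta .
\end{equation}
The vector $\Xi_\zeta=\bigoplus_nB_\zeta^{\otimes n}\hat\psi_n(\zeta)$ is holomorphic, since Eq.~(\ref{dyson}) makes the series converge uniformly. It results from the true state $\Psi_\zeta$ when each quasi-particle is multiplied by $B_\zeta/\sqrt{S_\zeta}$, which is a contraction on the gas. The holomorphic function $\varphi(\zeta)=\langle\Xi_0|\Xi_\zeta\rangle$ therefore obeys $|\varphi(\zeta)|\leq\mathcal F(\sigma_0,\sigma_\zeta)\leq1$, with $\sigma_\zeta$ the final state of the probe. Its value at the origin is
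\begin{equation}
a=\varphi(0)=\Big\langle\prod_is(\omega_i)\Big\rangle_{\Psi_0},
\end{equation}
where the product runs over the quasi-particles left in the gas. The Schwarz-Pick lemma now yields
\begin{equation}
\mathcal F(\sigma_0,\sigma_\zeta)\geq|\varphi(\zeta)|\geq\frac{a-|\zeta|}{1-a|\zeta|}.
\label{pick}
\end{equation}
This bound holds for every probe and at any coupling strength.

\subsection{Effects of a weak background}

Condition (\ref{condition}) requires some absorption below the threshold. We therefore add an auxiliary spectrum $S_b$ on $\omega<\Delta$, with the associated functions $C_b$ and $\Gamma_b$, and bound its effect.

Let $\tilde\Psi(t)=\tilde U(t)\Psi(0)$ be the state with the background and $\Psi(t)$ the state without it. The auxiliary modes are empty in $\Psi(t)$. Only the annihilation part $R^-_{b,j}$ of their field thus contributes to
\begin{equation}
\frac{\D}{\D t}\langle\Psi|\tilde\Psi\rangle=-\I\sum_j\bra{\Psi}F_j(t)R_{b,j}^-(t)\ket{\tilde\Psi}.
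\end{equation}
The Heisenberg equation for the auxiliary modes gives
\begin{equation}
R^-_{b,j}(t)\tilde\Psi(t)=-\I\tilde U(t)\int_0^t\D t'\,C_b(t-t')V_j(t'),
\end{equation}
with $V_j(t)=\tilde U^\dagger(t)F_j(t)\tilde\Psi(t)$. By Plancherel's theorem, this causal convolution has norm at most $\sup|\Gamma_b|$. Both $\sum_j\int\D t\,\|V_j\|^2$ and $\sum_j\int\D t\,\|F_j\Psi\|^2$ are at most $\Phi$. The Cauchy-Schwarz inequality then gives $|1-\langle\Psi|\tilde\Psi\rangle|\leq\Phi\sup|\Gamma_b|$ at the final time, so that
\begin{equation}
\|\tilde\Psi-\Psi\|^2\leq2\Phi\sup|\Gamma_b| .
\label{background}
\end{equation}

\subsection{Two indistinguishable gases}

With $\Omega=|z-\Delta|$, we introduce
\begin{equation}
x=\frac{\omega-\Delta}{\Omega},\quad u=\sqrt{\frac{\Delta-w}{\Omega}},\quad f(x)=\frac{\sqrt{|x|}}{(1+|x|)^4}.
\end{equation}
In the upper half plane $-\pi/2<\arg u<0$. On the real axis, $u=\sqrt{|x|}$ for $x<0$ and $u=-\I\sqrt x$ for $x>0$.

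The first gas has $\pi S_0=Mf(x)$ for $x>0$. Differentiating $\int_0^\infty\D x\sqrt x/[(x+b^2)(x+u^2)]=\pi/(b+u)$ three times with respect to $b^2$ at $b=1$, we find
\begin{equation}
\Gamma_0=-\frac{\I M}{16}\left[\frac1{(1+u)^2}+\frac2{(1+u)^3}+\frac2{(1+u)^4}\right].
\end{equation}
In particular, $|\Gamma_0|\leq5M/16$.

The perturbation is
\begin{equation}
G(w)=\I A\,\frac{u}{(1+u)^8}\cos(k\ln u+\theta),
\end{equation}
with a real phase $\theta$ and the parameters
\begin{equation}
A=\frac{10^{-4}}{\Phi},\qquad\E^{k\pi/2}=\Lambda=\frac{10^3M\Phi}{\sqrt{1+N}}\geq10^3 .
\end{equation}
The cosine has modulus at most $\Lambda$, so $|G|\leq A\Lambda=M/(10\sqrt{1+N})$. Above the threshold, $|G|\leq A\Lambda f(x)$. Below the threshold, $G$ is purely imaginary and $|G|\leq Af(x)$. Consequently,
\begin{equation}
S_1=S_0+\frac{\re G}{3\pi},\qquad\Gamma_1=\Gamma_0+\frac G3
\end{equation}
defines a second harmonic gas that obeys Eq.~(\ref{class}).

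To both gases we add the background $\pi S_b=Af(x)$ for $x<0$. It is a rescaled mirror image of $S_0$, so $\sup|\Gamma_b|\leq A/2$. By Eq.~(\ref{background}), each final state moves by at most $0.01$ in norm. The spectrum $S_0+S_b$ satisfies Eq.~(\ref{condition}) with
\begin{equation}
s(\omega)=\begin{cases}1/2,&\omega<\Delta,\\ 1-\dfrac{1}{100(1+N)},&\omega>\Delta .\end{cases}
\end{equation}

Suppose that the probe leaves at most $N$ excitations in the first gas with probability at least $0.9$. With the background present, the component that has at most $N$ quasi-particles, all above the threshold, still has norm at least $\sqrt{0.9}-0.01$. On this component $\prod_is(\omega_i)\geq0.99$, and hence $a\geq0.87$. Equation~(\ref{pick}) at $\zeta=1/3$ gives a fidelity of at least $0.75$. Removing the two backgrounds lowers it by at most $0.02$. By Eq.~(\ref{test}), the probe cannot identify each gas with probability $0.9$. The intervals of radius $\epsilon$ around the two values of $S_\gamma(\omega_0)$ must therefore meet:
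\begin{equation}
2\epsilon\geq\frac{|\re G(z)|}{3\pi}.
\end{equation}

At $w=z$ we have $u=\E^{-\I\alpha}$ with $\alpha=\pi(1-h)/2$, and $|u/(1+u)^8|\geq2^{-8}$. As $\theta$ varies, $\cos(\theta-\I k\alpha)$ traces an ellipse around the origin with minor semi-axis $\sinh k\alpha$. Since $\E^{k\alpha}=\Lambda^{1-h}\geq2$, we can choose $\theta$ such that
\begin{equation}
\re G(z)\geq2^{-8}A\sinh k\alpha\geq2^{-10}A\Lambda^{1-h}.
\end{equation}
Finally, $A\Lambda^{1-h}=10^{-1-3h}\mathcal E(h)$. This proves (ii) with $c=10^{-7}$, a value that we have not tried to optimize.

\subsection{Commuting probes}

If all $F_j(t)$ commute, they can be diagonalized together. The probe is then a superposition of real classical drives $\phi_j(t)$, whose distribution does not depend on the gas. Let $I(\omega)=\sum_j|\hat\phi_j(\omega)|^2$, which is even in $\omega$. For a given drive, Eq.~(\ref{wick}) describes a coherent state with amplitudes $-\I\sqrt S\hat\phi_j$, multiplied by the phase factor
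\begin{equation}
\exp\left[-\I\int_0^\infty\frac{\D\omega}{2\pi}I(\omega)\re\chi(\omega)\right].
\end{equation}
The number of quasi-particles has a Poisson distribution with mean $\int\D\omega\,SI$.

We compare $S_0$ with a gas $S_1=S_0-\im\delta\chi/\pi$, whose response differs by $\delta\chi$. Assume that
\begin{equation}
|\delta\chi(\omega)|\leq\begin{cases}\beta\pi S_0(\omega),&\omega>\Delta,\\ A,&0<\omega<\Delta,\end{cases}
\label{dchi}
\end{equation}
with $\beta\leq1$. We rotate each mode of the second gas by the angle $\vartheta(\omega)=\arcsin[\re\delta\chi/(2\pi\sqrt{S_0S_1})]$. For every drive, this cancels the contribution of $\omega>\Delta$ to the phase of the overlap of the two states. The remaining phase is at most $(A/2)\sum_j\int\D t\,\phi_j^2$. With $\bar S=(S_0+S_1)/2\geq S_0/2$, the modulus of the overlap is $\exp(-\int\D\omega\,DI)$, where
\begin{equation}
D=\bar S-\sqrt{\bar S^2-\frac{|\delta\chi|^2}{4\pi^2}}\leq\frac{|\delta\chi|^2}{4\pi^2\bar S}\leq\frac{\beta^2S_0}{2}.
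\end{equation}
The radicand equals $S_0S_1-(\re\delta\chi/2\pi)^2$ and is nonnegative, so $\vartheta$ is well defined. Averaging the real part of the overlap over the drives, we obtain
\begin{equation}
\mathcal F\geq\big\langle(1-\beta^2/2)^{\hat N}\big\rangle-\frac{A\Phi}{2},
\label{commuting}
\end{equation}
where $\hat N$ counts the quasi-particles in the first gas.

We now choose
\begin{align}
\delta\chi(w)&=A\,\frac{\tilde u}{(1+\tilde u)^5}\cos k\Theta,\qquad\tilde u=\frac{\sqrt{\Delta^2-w^2}}{\Omega},\\
\Theta&=\tfrac12\left[\ln(w-\Delta)-\ln(w+\Delta)-\I\pi\right],
\end{align}
with $\re\tilde u>0$ and $\E^{k\pi/2}=\Lambda$. This function is analytic in the upper half plane, is bounded there by $A\Lambda$, and decays as $|w|^{-4}$. It obeys $\delta\chi(-w^*)=\delta\chi(w)^*$, and on $(-\Delta,\Delta)$ it is real and bounded by $A$. By the Kramers-Kronig relation, it is the response belonging to $\delta S=-\im\delta\chi/\pi$ on $\omega>\Delta$. In that region $|\delta\chi|\leq KA\Lambda f(x)$, with $K\geq1$ depending only on $\Delta/\Omega$. We set
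\begin{equation}
b=\frac1{10K},\qquad A=\frac{b^2}{\Phi},\qquad\Lambda=\frac{M\Phi}{b\sqrt{1+N}}\geq10 .
\end{equation}
Then Eq.~(\ref{dchi}) holds with $\beta=1/(10\sqrt{1+N})$.

To check Eq.~(\ref{class}) for the second gas, let $\delta\Gamma(w)=\I\int\D\omega\,\delta S/(w-\omega)$. For $\re w\leq0$, we have $|\delta\Gamma|\leq\int\D\omega\,|\delta S|/\omega\leq5\beta M/16$. For $\re w>0$, the identity $\delta\Gamma(w)=\I\delta\chi(w)-\delta\Gamma(-w)$ adds at most $A\Lambda\leq M/10$. Thus $|\Gamma_0+\delta\Gamma|<M$.

Equation~(\ref{commuting}) gives $\mathcal F\geq0.9\times0.99-0.005>0.6$. As before, the two gases cannot be identified, and $2\epsilon\geq|\delta\chi(z)|$. Since $\im\Theta(z)=-\pi(1-h_c)/2$, we have $|\cos k\Theta(z)|\geq\Lambda^{1-h_c}/4$. Together with $A\Lambda^{1-h_c}=b^{1+h_c}\mathcal E(h_c)$, this proves (iii).

\section{Experimental parameters}

The two ends of the trade-off (\ref{main}) are of particular interest. For $N=0$, a single sample is used and, with high probability, returned to its ground state. The fluence that is necessary and sufficient for an error $\epsilon$ scales as
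\begin{equation}
M\Phi\asymp(M/\epsilon)^{1/h}.
\label{free}
\end{equation}
If the excitations are not restricted, the optimal error is
\begin{equation}
\epsilon\asymp M(M\Phi)^{-(1+h)/2},
\label{fractional}
\end{equation}
which lies strictly between shot noise and Heisenberg scaling. The upper bound in Eq.~(\ref{fractional}) is (i) with $N=\lfloor M\Phi\rfloor-1$. For the lower bound, note that $b_j(\omega)$ changes by $-\I\sqrt S\hat F_j(\omega)$ in the Heisenberg picture. Hence $\langle\hat N\rangle\leq2\pi\Phi\sup S\leq2M\Phi$ for every probe. By Markov's inequality, (ii) then applies with $N=\lfloor20M\Phi\rfloor$ once $M\Phi\geq21$.

To compare with Ref.~\cite{WB}, we divide the budgets and apply (i) at $z$ and at $-z^*$. The second point has an exponent of at least $h$, so we obtain $\chi(z)$ with an error of order $\mathcal E(h)$. By (iii), this is smaller than the worst-case error of every commuting probe by a factor that grows at least as $(M\Phi/\sqrt{1+N})^{h-h_c}$. For $z=(2+\I)\Delta$, the exponents are $h=1/4$ and $h_c\approx0.15$.

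For a gapless gas $h_c=0$. A commuting probe then needs of order $(M/\epsilon)^2$ excitations at any fluence, while our protocol needs none. The reason is that a commuting probe has a symmetric power spectrum, so it cannot address a negative frequency without also driving the positive one.

The gain is largest at coarse resolution or close to the threshold. Dropping prefactors, an error $\epsilon=10^{-2}M$ costs $10^4$ excitations by direct counting. For $h=1/4$ it costs about $20$ excitations at $M\Phi=10^6$, and none at $M\Phi=10^8$. For the finer resolution $\gamma=0.1(\omega_0-\Delta)$, however, $h\approx0.032$. In the scaling law (\ref{free}), each halving of the error then multiplies the fluence by about $3\times10^9$, and by (ii) no probe avoids this growth.

The protocol is demanding. Equation~(\ref{lambda}) calls for a linewidth $\kappa$ of order $\gamma/[M\Phi\ln(M\Phi)]$, and mode $\mathbf k$ must remain coherent during shots of duration up to $\Phi/g^2$. For excitation energies in the kHz range this is beyond present optical cavities. The derivation uses the photon only as a two-level system with one damped level, and it applies equally to any long-lived probe with the coupling (\ref{cavity}).

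\section{Conclusions}

We have determined, up to constant factors, the smallest error with which the broadened structure factor of a ground state can be measured in situ at given fluence and given number of excitations. The two-mode coupling of Ref.~\cite{WB} reaches this limit when it is operated with single photons and a narrow, detuned second mode. With resonantly driven modes it provably does not.

The exponent $h$ is the harmonic measure of the transparent frequencies. Its role in extrapolating data with prescribed errors is classical \cite{Aizenberg,Trefethen}. The additional content here is that a physical probe can supply these data at the Heisenberg limit without exciting even a gapless gas, and that no strong, entangled or adaptive probe extracts more. There is no conflict with Refs.~\cite{Massar,Gianani}, which do not use a transparent region to infer a smoothed absorption.

Our lower bounds are worst-case statements for the prior knowledge (\ref{class}), and a model of the gas with few parameters may allow smaller errors. We have also left the duration of the measurement unrestricted and assumed zero temperature. The shortest duration compatible with Eq.~(\ref{main}), and the form of the trade-off when thermal excitations absorb at negative frequencies, are not determined here.

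\end{document}
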